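\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hreg}{\mathcal H_{reg}}
\newcommand{\dd}{\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sU}{\mathsf U}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Products of unitary conjugacy classes]{A direct proof of the positive formula for
products of conjugacy classes of the unitary group}
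\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fran\c cois and Tarrago expressed the density of the product of two regular conjugacy classes of
$U_n$ as a sum of volumes of polytopes of toric hives. Their argument goes through the quantum
cohomology of Grassmannians and the two-step puzzle rule. We give a short proof which uses neither.
A hive is read as the history of $n$ particles on a line, and the volumes are computed with one
explicit harmonic function of this particle system. We also repair three details of the original
statement, with an example for each.
\end{abstract}
\maketitle

\section{Introduction}

Multiply two independent unitary matrices, each uniformly distributed on a regular conjugacy class.
The eigenvalues of the product have a density, which harmonic analysis gives as an oscillating
series of characters. Up to normalization, this series is Witten's volume of a moduli space of flat
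connections on the three-holed sphere \cite{Wi}. It can be turned into a finite alternating sum
\cite{DW,MW}, and its support is known \cite{AW,Be}. For sums of Hermitian matrices more is
true: the density is an explicit factor times the volume of a polytope of hives \cite{KT,CZ}.

Fran\c cois and Tarrago \cite{FT} found the multiplicative counterpart of this positive formula.
They write the density as a limit of quantum Littlewood--Richardson coefficients, which count
two-step puzzles by the theorems of \cite{BKT} and \cite{BKPT}. They then convert puzzles into
two-colored hives, connect all colorings by local moves, and count lattice points asymptotically.
With Garc\'ia-Zelada and L\'evy \cite{FGLT}, they later restated the formula in terms of colored
honeycombs and extended it to all compact oriented surfaces, taking \cite{FT} as the starting
point. We know of no other proof. The recent elementary approach to honeycombs of Moitra,
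Postnikov and Woodruff \cite{MPW} concerns the support in the additive problem.

The present paper computes the volumes directly. Horizontal lines cut a colored honeycomb in $n$
points, which move and interact as the line rises. We attach to each state of these particles an
antisymmetrized product of linear factors and exponentials. This function vanishes at every
forbidden collision, and its time derivative is minus the sum of its values after the allowed
transitions. Integrating in time gives the Laplace transform of the volume. There is no
discretization and no Schubert calculus, and no result of \cite{FT} or \cite{FGLT} is used. The
outside inputs are classical: Weyl's character theory, the Harish-Chandra--Itzykson--Zuber
integral, the duality between concave functions and balanced graphs, and the continuity of
parallel sections of a polytope.

Several ideas are borrowed. Honeycombs come from \cite{KT,GP}; their colored version and its
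description by flows on a graph are in \cite{FGLT}. Zinn-Justin \cite{ZJ} read
Littlewood--Richardson tilings as trajectories of fermions, and Knutson and Zinn-Justin \cite{KZJ}
tied two-step puzzles to the root system $D_4$. Our function is modelled on nested Bethe vectors
\cite{TV}, and its four kinds of variables are arranged like the nodes of $D_4$. Removing collisions
by antisymmetry goes back to Karlin and McGregor \cite{KM}, and the final periodization is a form
of the wrapping of \cite{DW}. What is new here is the harmonic function of
Section~\ref{sec:particles} and the way it confines honeycombs to a triangle.

\section{Notations and statement of the result}\label{sec:statement}

Let $n\geq3$ and $N=n(n-1)/2$. For $\theta\in\R^n$ write $|\theta|=\sum_i\theta_i$. Regular
conjugacy classes of $U_n$ are indexed by $\Hreg=\{1>\theta_1>\dots>\theta_n\geq0\}$, the
eigenvalues being $e^{2i\pi\theta_j}$, and we put
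$\Delta(e^{2i\pi\theta})=\prod_{j<k}2\sin\pi(\theta_j-\theta_k)$.

Let $A$ and $B$ be independent and uniform on the classes $\alpha,\beta\in\Hreg$. The class
$\gamma$ of $AB$ satisfies $|\alpha|+|\beta|-|\gamma|\in\Z$. On this set of $\gamma$, put
$\dd\gamma=\dd\gamma_1\cdots\dd\gamma_{n-1}$. We denote by $\dd\mathbb P[\gamma|\alpha,\beta]$ the
continuous density of $\gamma$ with respect to $n!\,(2\pi)^{n-1}\dd\gamma$, which is the
normalization implicit in \cite{FT}. Finally, let
$\Sigma_d=\{(\alpha,\beta,\gamma)\in\R^{3n}:|\alpha|+|\beta|=|\gamma|+d\}$, with the measure
$\dd\alpha\,\dd\beta\,\dd\gamma$.

\subsection*{Toric hives}
For $0\leq d\leq n$, consider the hexagon
\[R_{d,n}=\{(v_1,v_2)\in\{0,\dots,n\}^2:\ d\leq v_1+v_2\leq n+d\}.\]
Set $\epsilon_0=(1,0)$, $\epsilon_1=(-1,1)$, $\epsilon_2=(0,-1)$, with indices modulo $3$. An
\emph{edge of type $j$} is a pair $e=(v,v+\epsilon_j)$ of points of $R_{d,n}$, and
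$\nabla f(e)=f(v+\epsilon_j)-f(v)$. The edges cut the hexagon into unit triangles. An interior edge
$(v,v+\epsilon_j)$ is the \emph{diagonal} of the \emph{lozenge}
\[(v^1,v^2,v^3,v^4)=(v-\epsilon_{j+2},\ v,\ v-\epsilon_{j+1},\ v+\epsilon_j).\]
For $f:R_{d,n}\to\R$, the \emph{label} of an edge of type $j$ is
$L_f(e)=\nabla f(e)+\mathbf 1_{j=0}$. The three labels of a unit triangle add up to $1$.

\begin{definition}[Regular labeling]
A map $g:R_{d,n}\to\Z/3\Z$ is \emph{regular} if $g(n,0)=0$, if $g$ increases by $1$ at each
counterclockwise step along the boundary, and if $\{g(v^1),g(v^3)\}=\{g(v^2)+1,g(v^2)+2\}$ on each
lozenge with $g(v^2)=g(v^4)$. Such a lozenge is \emph{rigid} when $g(v^1)=g(v^2)+2$.
\end{definition}

\begin{definition}[Hive polytope]\label{def:polytope}
Let $g$ be regular and $(\alpha,\beta,\gamma)\in\Sigma_d$. Consider the affine space of functions
$f:R_{d,n}\to\R$ such that $f(v^2)+f(v^4)=f(v^1)+f(v^3)$ on rigid lozenges and, for $0\leq i\leq n$,
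\begin{align*}
f\big((d-i)\vee0,\,(n+d-i)\wedge n\big)&=|\beta|+\alpha_1+\dots+\alpha_i,\\
f\big((n+d-i)\wedge n,\,i\big)&=(d-i)^++\beta_1+\dots+\beta_i,\\
f\big(n-i,\,(i+d-n)\vee0\big)&=d+\gamma_1+\dots+\gamma_i.
\end{align*}
The polytope $P^g_{\alpha,\beta,\gamma}$ consists of those $f$ for which
$f(v^2)+f(v^4)\geq f(v^1)+f(v^3)$ on all lozenges and $L_f\geq0$ on all edges. We write $\Vol_g$
for the Lebesgue measure on the affine space, normalized so that the integer-valued functions in
its direction form a lattice of covolume $1$.
\end{definition}

\subsection*{Statement of the result}
The triples for which $P^g_{\alpha,\beta,\gamma}\neq\emptyset$ form a polytope
$K_g\subset\Sigma_d$. The boundaries of the $K_g$ lie in finitely many hyperplanes of $\Sigma_d$,
whose points we call \emph{ties}. Fix $\delta\in\Sigma_0$ with positive entries and parallel to none
of these hyperplanes. Let $G(\alpha,\beta,\gamma)$ be the set of regular $g$ such that
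$(\alpha,\beta,\gamma)+\varepsilon\delta\in K_g$ for all small $\varepsilon>0$. Away from ties, this
discards only empty polytopes.

\begin{theorem}[Positive formula, {\cite[Theorem 2.5]{FT}}]\label{thm:main}
Let $\alpha,\beta,\gamma\in\Hreg$ satisfy $|\alpha|+|\beta|=|\gamma|+d$ with $d\in\Z$. Then
\[
\dd\mathbb P[\gamma|\alpha,\beta]=
\frac{(2\pi)^{(n-1)(n-2)/2}\prod_{k=1}^{n-1}k!\ \Delta(e^{2i\pi\gamma})}
{n!\,\Delta(e^{2i\pi\alpha})\Delta(e^{2i\pi\beta})}
\sum_{g\in G(\alpha,\beta,\gamma)}\Vol_g(P^g_{\alpha,\beta,\gamma}),
\]
the sum being empty unless $0\leq d\leq n$. If $(\alpha,\beta,\gamma)$ is not a tie, the sum may be
taken over all regular labelings of $R_{d,n}$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
We refer to the May 2024 version of \cite{FT}. Its boundary condition $g^C_i=i$ is a misprint for
$g^C_i=-i$, as its figures show. Three further points need repair. In the examples, functions are
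listed row by row from $v_2=0$, with $v_1$ increasing.

(1) The condition $L_f\geq0$ is part of the model used in the proof \cite[Definition 7.1]{FT}, and
of the model of \cite{FGLT}, but it is missing from \cite[Definition 2.4]{FT}. It cannot be
dropped. Take $n=3$, $d=1$, $23\alpha=(9,6,2)$, $23\beta=(20,10,5)$, $23\gamma=(20,8,1)$ and
\[g=(1,2,0\,|\,0,0,0,1\,|\,2,1,2\,|\,1,0),\qquad
23f=(51,43,23\,|\,52,49,40,20\,|\,50,s,30\,|\,44,35).\]
All the other conditions hold for $45\leq s\leq46$. Yet the density vanishes near $\gamma$: by the
perturbation bound for normal matrices, each eigenangle of $AB$ lies in some
$\beta_i+[\alpha_3,\alpha_1]$ modulo $1$, and $\gamma_1$ does not.

(2) In \cite{FT} the volume is measured in the coordinates $f(v)$, where $v$ is interior and is not
the vertex $v^4$ of a rigid lozenge. This gives our $\Vol_g$ whenever the rigid equalities can be
solved one after another for the omitted values, as is assumed there. That can fail. For $n=4$,
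$d=1$ and
\[g=(0,1,2,0\,|\,2,0,0,1,1\,|\,1,2,1,2\,|\,0,2,0\,|\,2,1),\]
the three rigid equalities add up to $f(1,1)+f(3,1)+f(1,3)=f(2,0)+f(3,2)+f(0,3)$, a relation between
the three proposed coordinates. The lattice normalization is the one produced by the point count
in \cite[Proposition 7.3]{FT}.

(3) At a tie, one polytope can occur twice. When $\alpha_3+\beta_1=1$, changing $g(1,1)$ to $2$ in
the labeling of (1) gives a second regular labeling with the same polytope. This polytope has
positive length for $23\alpha=(13,6,2)$, $23\beta=(21,10,5)$, $23\gamma=(20,9,5)$.
\end{remark}

\subsection*{Sketch of the proof}
Section~\ref{sec:characters} writes the density as a series $J$ with known Fourier coefficients.
Section~\ref{sec:honeycombs} turns the sum of volumes into a measure on honeycombs drawn in a
triangle. Section~\ref{sec:particles} is the heart of the paper: it constructs the harmonic
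function. Section~\ref{sec:formulas} evaluates this function twice, once to integrate over
honeycombs in a half-plane and once to obtain a cancellation. In Section~\ref{sec:triangle} the
cancellation reduces the triangle to the half-plane, and we recognize the Fourier coefficients
of~$J$.

\section{Density formula via characters}\label{sec:characters}

For vectors $\lambda,y$ of equal length, put $a_\lambda(y)=\det(e^{\lambda_jy_k})$ and
$V(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j)$. The letters $\kappa,\kappa',\kappa''$ denote strictly
decreasing vectors of $\Z^n$, and $D_\kappa=a_{2i\pi\kappa}$. Expanding the determinants shows that
the $D_\kappa$ are orthonormal on $\Hreg$. Likewise, those with $\kappa_n=0$ are orthonormal for
$\dd\gamma$ on each set $\{\gamma\in\Hreg:|\gamma|\in c+\Z\}$. On the set $\Sigma$ of triples in
$\Hreg^3$ lying in some $\Sigma_d$, $d\in\Z$, define
\[J(\alpha,\beta,\gamma)=\sum_{\kappa:\,\kappa_n=0}
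\frac{\overline{D_\kappa(\alpha)D_\kappa(\beta)}\,D_\kappa(\gamma)}{V(2i\pi\kappa)}.\]
With $k_j=\kappa_j-\kappa_{j+1}$ and $n\geq3$, we have
$|V(\kappa)|\geq\prod k_j\prod(k_j+k_{j+1})\geq\prod k_j^{3/2}$. So the series converges uniformly
and $J$ is continuous.

\begin{proposition}[Character expansion]\label{prop:characters}
The density of $\gamma$ with respect to $\dd\gamma$ is
\begin{equation}\label{eq:density}
(2\pi)^N\prod_{k=1}^{n-1}k!\ \frac{\Delta(e^{2i\pi\gamma})}
{\Delta(e^{2i\pi\alpha})\Delta(e^{2i\pi\beta})}\,|J(\alpha,\beta,\gamma)|.
\end{equation}
Moreover, $\nu=J\,\dd\alpha\,\dd\beta\,\dd\gamma$ is the only complex measure on $\Hreg^3$ such that,
for all $\kappa,\kappa',\kappa''$,
\begin{equation}\label{eq:coefficients}
\int D_\kappa(\alpha)D_{\kappa'}(\beta)\overline{D_{\kappa''}(\gamma)}\,\dd\nu
=\frac{\mathbf 1_{\kappa=\kappa'=\kappa''}}{V(2i\pi\kappa)}.
\end{equation}
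\end{proposition}

\begin{proof}
Let $\rho=(n-1,\dots,0)$, so that $|D_\rho(\theta)|=\Delta(e^{2i\pi\theta})$. By Weyl's formulas, the
irreducible characters are $\chi_\kappa=D_\kappa/D_\rho$, of dimension
$\dim\kappa=|V(\kappa)|/\prod_{k<n}k!$. Schur's lemma gives
$\mathbb E\chi_\kappa(AB)=\chi_\kappa(\alpha)\chi_\kappa(\beta)/\dim\kappa$. By orthonormality, the
measure
\[|D_\rho(\gamma)|^2\sum_{\kappa:\,\kappa_n=0}
\frac{\chi_\kappa(\alpha)\chi_\kappa(\beta)\overline{\chi_\kappa(\gamma)}}{\dim\kappa}\,\dd\gamma\]
gives the same integral to each $\chi_\kappa$ with $\kappa_n=0$. These characters span a dense space
of continuous class functions on the coset of $SU_n$ containing $AB$. Hence this measure is the law
of $\gamma$. Its density is non-negative, so it equals its modulus, which is \eqref{eq:density}.

On $\Sigma$, a term of $J$ is unchanged when $(1,\dots,1)$ is added to its index. We may therefore
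index the terms by vectors with last entry $\kappa''_n$. Integrating in $\gamma$, then in $\alpha$
and $\beta$, gives \eqref{eq:coefficients}. These integrals determine $\nu$, since they are the
Fourier coefficients of its extension to $(\R/\Z)^{3n}$ by antisymmetry under $S_n^3$.
\end{proof}

\section{Colored honeycombs}\label{sec:honeycombs}

Fix $0\leq d\leq n$. We work in the plane $\{p_0+p_1+p_2=1\}$, which contains the triangle
$T=\{p_0,p_1,p_2\geq0\}$. A line has \emph{type $j$} if $p_j$ is constant on it. We also use the
coordinates $(y,t)=(1-p_0,p_2)$, in which types $0,1,2$ have $y$, $y-t$, $t$ constant respectively.

\subsection{From hives to honeycombs}

\begin{definition}[Honeycomb]\label{def:honeycomb}
A \emph{honeycomb} is a finite family of segments and rays, called \emph{strands}, each having a
type and a color in $\{0,1,3\}$, which obeys two local rules.
\begin{enumerate}
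\item Each endpoint is a \emph{vertex}, where exactly three strands end at mutual angles $2\pi/3$.
Their colors, listed by type, are $(0,0,0)$, $(1,1,1)$ or a cyclic shift of $(3,0,1)$.
\item Any other intersection is a \emph{crossing}, for some $j$, of a strand of color $0$ and type
$j$ with a strand of color $1$ and type $j-1$.
\end{enumerate}
Its rays are the following: for each $k$, there are $n-d$ rays of color $0$ and type $k+1$, and $d$
rays of color $1$ and type $k+2$, along which $p_k\to-\infty$.
\end{definition}

The \emph{boundary data} $(\alpha,\beta,\gamma)$ of a honeycomb are the positions of its rays, with
$\alpha_i$, $\beta_i$, $\gamma_i$ decreasing in $i$ within each cell of the table
\[
\begin{array}{c|l|l}
&\text{color }0&\text{color }1\\ \hline
p_1\to-\infty& t=\alpha_i,\ i>d\ \text{(leftwards)}& y=\alpha_i,\ i\leq d\ \text{(upwards)}\\
p_0\to-\infty& y-t=\beta_i,\ i>d\ \text{(upwards)}& t=1-\beta_i,\ i\leq d\ \text{(rightwards)}\\
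p_2\to-\infty& y=\gamma_i,\ i\leq n-d\ \text{(downwards)}& y-t=\gamma_i,\ i>n-d\ \text{(downwards)}
\end{array}
\]
The \emph{rotation} $(p_0,p_1,p_2)\mapsto(p_1,p_2,p_0)$ preserves the set of honeycombs. It permutes
$\alpha$, $\beta$, $1-\gamma$ cyclically, up to a fixed reordering of their entries. The local rules
are also invariant under the \emph{half-turn} $(y,t)\mapsto(-y,-t)$.

\begin{lemma}[Duality]\label{lem:duality}
Honeycombs are in bijection with pairs $(g,f)$, where $g$ is regular and $f$, taken modulo
constants, satisfies the lozenge inequalities with equality exactly on the rigid lozenges. The
boundary data correspond to those of Definition~\ref{def:polytope}, and $L_f\geq0$ if and only if
all vertices and crossings lie in $T$.
\end{lemma}

\begin{proof}
We use the following duality \cite[Propositions 3.1.6 and 3.3.10]{MS}. Let $f$ be a function on the
lattice points of a lattice polygon. The set where $\max_v(f(v)+v_1y+v_2t)$ is attained more than
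once is a balanced graph, dual to the subdivision of the polygon into the domains of linearity of
the concave envelope of $f$. Every balanced graph with rational slopes arises in this way, and
determines the envelope up to a constant and a translation of the polygon.

The rays of a honeycomb force the polygon to be our hexagon. Vertices are dual to unit triangles
and crossings to lozenges. An edge $e$ of type $j$ is dual to a piece of the line $p_j=L_f(e)$, which
gives the last sentence of the lemma.

It remains to match colors with regular labelings. Given $g$, color an edge $0$ if $\nabla g=1$ and
$1$ if $\nabla g=-1$. Regularity says that in a lozenge whose diagonal has type $j$ and
$\nabla g=0$, the sides of types $j+1$ and $j+2$ have either colors $1$ and $0$, or colors $0$ and
$1$. In the first case the lozenge is rigid, and we obtain a crossing. In the second case we color
the diagonal $3$, and both triangles give a shift of $(3,0,1)$. In particular rigid lozenges do not
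overlap. A triangle on which $\nabla g$ does not vanish is monochrome, and the boundary condition
on $g$ gives the colors of the rays. Conversely, the colors of a honeycomb prescribe increments
with sum $0$ modulo $3$ around every triangle. They integrate to a unique regular labeling.
\end{proof}

\subsection{The lattice measure}
Fix a regular $g$. Let $F_g$ be the affine space of all $L_f$, where $f$ satisfies the rigid
equalities and has arbitrary boundary values. Discard the rigid diagonals, and group the other
edges into chains by joining opposite sides of rigid lozenges. We call these chains strands too,
since they are dual to the strands of a honeycomb. They are the edges and boundary half-edges of a
trivalent graph $\Gamma_g$, whose vertices are the unit triangles outside rigid lozenges. A point
of $F_g$ is exactly a labeling of the strands with sum $1$ at each vertex.

\begin{lemma}[Coordinates]\label{lem:coordinates}
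For each $k$, the strands of type other than $k$ form $n$ disjoint paths with ends on the boundary.
The labels of all strands of type $k$, and of one strand chosen on each path, are free affine
coordinates on $F_g$. They are integers if and only if all labels are integers.
\end{lemma}

\begin{proof}
Each vertex meets two strands of type other than $k$. Along these strands, the midpoints of
successive edges of the equilateral lattice advance strictly in the direction $\epsilon_k$ or its
opposite, so there is no cycle. There are $2n$ boundary edges of these types, hence $n$ paths.
Along each path, the relations at the vertices determine the labels one after another, and each
relation is used once.
\end{proof}

Lebesgue measure in these coordinates is thus independent of all choices. Through
Lemma~\ref{lem:duality} it defines a rotation-invariant measure $\mm$ on honeycombs. Let $\nu_d$ be
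the image, under the boundary data, of the restriction of $\mm$ to honeycombs whose vertices and
crossings lie in $T$. Their rays leave $T$ through the three sides and do not meet afterwards.
This forces $\alpha,\beta,\gamma$ to be decreasing, so $\nu_d$ is carried by $\Sigma_d\cap\Hreg^3$.

\begin{lemma}[Volumes as a density]\label{lem:volumes}
The absolutely continuous part of $\nu_d$ on $\Sigma_d$ has density
$\sum_{g\ \mathrm{regular}}\Vol_g(P^g_{\alpha,\beta,\gamma})$.
\end{lemma}

\begin{proof}
We first check that the inequality of a non-rigid lozenge is strict almost everywhere on $F_g$. It
compares the labels of two opposite sides, and either pair of sides may be used. Let the diagonal
have type $j$. A side which is a rigid diagonal has type $j+1$ if our diagonal has color $0$, has type
$j+2$ if it has color $1$, and cannot exist if it has color $3$. So one pair of opposite sides lies
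on strands. These two strands are distinct, because the lozenge is not rigid and a strand meets
each parallel lattice line at most once. They have the same type, so their labels are independent
coordinates by Lemma~\ref{lem:coordinates}.

It remains to disintegrate the measure on $F_g$. A strand between two vertices joins an upward
triangle to a downward one. Hence the direction of $F_g$ is the space of flows on the bipartite graph
$\Gamma_g$. If $\Gamma_g$ is connected, all integer boundary values with zero total flux are attained
by an integer flow, routed along a spanning tree. The boundary map then sends the lattice of
integer flows onto $\Sigma_0\cap\Z^{3n}$, and by Fubini's theorem $g$ contributes the density
$\Vol_g(P^g_{\alpha,\beta,\gamma})$. Otherwise each component reaches the boundary, by
Lemma~\ref{lem:coordinates}, and has its own flux relation. Then $K_g$ is a null subset of
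$\Sigma_d$, and $g$ contributes to neither side.
\end{proof}

\section{The particle system and its harmonic function}\label{sec:particles}

\subsection{Histories}
Regard $t$ as time and $y$ as position. A strand of type $0$ and color $c$ is a particle at rest,
written $c$. A strand of type $1$ and color $c$ is a particle moving right at speed $1$, written
$\vec c$. Horizontal strands are instantaneous interactions. The local rules of
Definition~\ref{def:honeycomb} say that two particles may meet only as $\vec0$ and $1$, which pass
through each other, and that horizontal strands act as follows, in the direction of increasing time:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{color}&\text{left end}&\text{particles crossed}&\text{right end}\\ \hline
0&\vec0\to0\ \text{ or }\ \vec3\to1&\vec1&0\to\vec0\ \text{ or }\ 1\to\vec3\\
3&\vec1\to0&\text{none}&0\to\vec1\\
1&\vec1\to1\ \text{ or }\ \vec0\to3&0&1\to\vec1\ \text{ or }\ 3\to\vec0
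\end{array}
\end{equation}
We say that a bounded horizontal strand is \emph{emitted} by its left end if it has color $0$ or $3$,
and by its right end if it has color $1$. Each particle can emit at most one strand at a given time.
Horizontal rays arrive from the left with color $0$, and from the right with color $1$.

A \emph{state} at time $t$ consists of $n$ particles, their positions, and the arrival times of the
horizontal rays still to come. A \emph{history} is a continuation of the state to all later times,
with finitely many strands, which obeys the local rules. It is determined by the times and authors
of its emissions. We integrate over histories by summing over the sequences of emitting particles
and using Lebesgue measure on the emission times. Since the height of each horizontal strand is a
free variable, it almost never coincides with another such height or with the time of a meeting. We
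ignore these null sets, and identities below hold for almost every initial state.

A state is \emph{final} if no ray is to come and all particles at rest are to the left of all moving
particles. By \eqref{eq:table}, no emission is then possible. Every history ends in a final state.

\subsection{Words}
We encode particles by words in four letters $\sX,\sZ,\sU,\sQ$:
\[
0=\sX,\quad 1=\sZ\sQ\sX,\quad 3=\sZ\sU\sQ\sX,\qquad
\vec1=\sZ\sX,\quad \vec0=\sZ\sU\sX,\quad \vec3=\sZ\sU\sZ\sQ\sX.
\]
The word of a state consists of one block $\sZ\sU$ for each future ray of color $0$, the earliest
being rightmost, then the particles from left to right, then one $\sQ$ for each future ray of color
$1$, the earliest being leftmost. Each letter carries a real \emph{mark}. An $\sX$ is marked by the
position of its particle, a $\sU$ by $0$, a $\sZ$ by $-t$ and a $\sQ$ by $t$. For the letters of a
future ray, $t$ is replaced by its arrival time.

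Fix four lists $\lambda^\sX,\lambda^\sZ,\lambda^\sU,\lambda^\sQ$, each made of distinct complex
numbers and with as many entries as the word has letters of that kind. We assume that, as sets,
\[\lambda^\sU\cap\lambda^\sQ=\emptyset,\qquad
\lambda^\sU\cup\lambda^\sQ\subset\lambda^\sZ\subset\lambda^\sX .\]
A \emph{filling} gives the letters of each kind, read from left to right, the values of the
corresponding list in some order. Its sign is the product of the four signatures. We denote the
values by $x,z,u,q$.

\begin{definition}[Harmonic function]
For a marked word $w$, set
\[
\psi(w)=\sum_{\text{fillings}}\sgn\cdot\prod_{s\text{ before }z}(z-s)\cdot
\exp\Big(\sum_{\text{letters}}\text{value}\times\text{mark}\Big).
\]
The product runs over all pairs formed by a letter $\sX$, $\sU$ or $\sQ$, of value $s$, and a later
letter $\sZ$, of value $z$. For a state, $\psi$ is the value on its word.
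\end{definition}

We write $w\equiv w'$ if replacing the subword $w$ by $w'$ never changes $\psi$, and $w\equiv0$ if
$\psi$ vanishes on words containing $w$. Letters of different kinds among $\sX,\sU,\sQ$ clearly
commute, and we use this freely.

\begin{lemma}[Local relations]\label{lem:relations}
Let $\sS\neq\sS'$ be among $\sX,\sU,\sQ$. In (1)--(4), suppose that displayed letters of the same
kind have the same mark.
\begin{enumerate}
\item $\sZ\sZ\equiv0$ and $\sS\sS\equiv0$.
\item $\sZ\sS\sZ\sS'\equiv\sZ\sS'\sZ\sS$ and $\sZ\sS\sZ\sS\equiv0$.
\item $\sZ\sU\sX\sZ\sQ\sX\equiv\sZ\sQ\sX\sZ\sU\sX$, and
$\sZ\sU\sX\sZ\sU\sX\equiv\sZ\sQ\sX\sZ\sQ\sX\equiv0$.
\item Multiplying each term of $\psi$ by $z-s$ turns $\sZ\sS$ into $\sS\sZ$. Multiplying each term by
$z_1+z_2-q-x$ turns $\sZ\sU\sZ\sQ\sX$ into $\sZ\sQ\sX\sZ\sU$.
\item $\psi(w)=0$ if some $\sZ$ follows all the letters $\sX$, or if $w$ begins with
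$(\sZ\sU)^k\sQ$ for some $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential, and the factors involving a letter outside the subword, are symmetric in the values
of the subword's letters of each kind. So only the product of the internal factors matters. We may
compute it modulo polynomials symmetric in two values of the same kind, because these cancel in the
signed sum.

In (1) the internal product is $1$. In (2) it is $z_2-s\equiv z_2$. In (3) it is
\[(z_2-s)(z_2-x_1)\equiv-(z_2-s)x_1\equiv-z_2x_1,\]
where $s$ is the value of the second letter. In both cases the result does not involve $s$, which
gives the exchange rules. When the same kind of letter occurs twice, the result is symmetric in its
two values, which gives the vanishing rules. The first part of (4) is the definition of $\psi$, and
the second is
\[(z_1+z_2-q-x)(z_2-u)\equiv(z_1+z_2-q-x)z_2\equiv z_2^2-(q+x)z_2\equiv(z_2-q)(z_2-x).\]

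The first case of (5) holds because $\lambda^\sZ\subset\lambda^\sX$. For the second, consider a
non-zero term. The value $u_1$ lies in $\lambda^\sZ$ and differs from $z_2,z_3,\dots$, so $u_1=z_1$.
Inductively $u_i=z_i$ for $i\leq k$. The value of the following $\sQ$ lies in
$\lambda^\sZ\setminus\lambda^\sU$. It is therefore the value of a later $\sZ$, and the term vanishes
after all.
\end{proof}

\subsection{The mean value property}

\begin{proposition}[Mean value property]\label{prop:mean}
The number and the times of the emissions in a history are bounded, uniformly for bounded initial
data. The function $\psi$ is constant in time on final states, and
\[\psi(\text{initial state})=\int_{\text{histories}}\psi(\text{final state}).\]
\end{proposition}

\begin{proof}
\emph{Horizontal strands.} Represent a horizontal strand on its way by a word inserted among the
particles: $\sZ\sU$ for color $0$ and $\sZ$ for color $3$, both heading right, and $\sQ$ for color
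$1$, heading left. Directly, or by Lemma~\ref{lem:relations}(2),
\begin{gather*}
\sZ\sU\cdot0\equiv\vec0,\qquad \sZ\sU\cdot1\equiv\vec3,\qquad
\sZ\sU\cdot\vec1\equiv\vec1\cdot\sZ\sU,\qquad \sZ\cdot0\equiv\vec1,\\
\vec1\cdot\sQ\equiv1,\qquad \vec0\cdot\sQ\equiv3,\qquad 0\cdot\sQ\equiv\sQ\cdot0.
\end{gather*}
These are the crossings and arrivals allowed by \eqref{eq:table}. Every other encounter gives zero:
\begin{itemize}
\item $\vec0$, $3$ and $\vec3$ begin with $\sZ\sU$, and $\sZ\sU\sZ\sU\equiv0$;
\item every particle except $0$ begins with $\sZ$, and $\sZ\sZ\equiv0$;
\item $1$, $3$ and $\vec3$ end with $\sQ\sX$, and $\sQ\sX\sQ\equiv0$.
\end{itemize}
A strand which runs past all particles gives zero by Lemma~\ref{lem:relations}(5). So a word with an
inserted strand has the value of the resulting state if the strand can be completed, and $0$ if it
cannot. This applies in particular when a ray arrives.

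\emph{Meetings.} When a moving particle reaches one at rest, their letters $\sX$ have the same mark.
Then $\vec0\cdot1\equiv1\cdot\vec0$ by Lemma~\ref{lem:relations}(3), and the eight forbidden meetings
give zero. Indeed, the three meetings with $0$ contain $\sX\sX$; both $\vec1\cdot1$ and
$\vec1\cdot3$ contain $\sZ\sX\sZ\sX$; next, $\vec0\cdot3$ contains $\sZ\sU\sX\sZ\sU\sX$; and both
$\vec3\cdot1$ and $\vec3\cdot3$ contain $\sZ\sQ\sX\sZ\sQ\sX$.

\emph{Free motion.} Between these events only the marks change. The operator $-\dd/\dd t$ multiplies
each term of $\psi$ by a sum with one contribution per particle: nothing for $0$, then $z-x$ for
$\vec0$ and $\vec1$, then $z-q$ for $1$ and $3$, and $z_1+z_2-q-x$ for $\vec3$. By
Lemma~\ref{lem:relations}(4), these contributions perform the substitutions
\[\vec1\to0\cdot\sZ,\qquad \vec0\to0\cdot\sZ\sU,\qquad \vec3\to1\cdot\sZ\sU,\qquad
1\to\sQ\cdot\vec1,\qquad 3\to\sQ\cdot\vec0,\]
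which are exactly the five emissions in \eqref{eq:table}. Hence $-\dd\psi/\dd t$ is the sum of the
values of $\psi$ after the possible emissions. It vanishes on final states.

\emph{Integration.} Let the state evolve from time $t_0$ without emission, up to the first time $t^*$
at which a rule is violated or the state is final. This time is bounded in terms of the data: after
the last ray, each moving particle reaches those at rest on its right within a time equal to the
diameter of the configuration. We have shown that $\psi$ is continuous along this evolution and
vanishes at a violation. Therefore
\[\psi(t_0)=\mathbf 1_{\text{final at }t^*}\,\psi(t^*)
+\int_{t_0}^{t^*}\sum_{\text{emissions at }t}\psi(\text{new state})\,\dd t .\]
Each emission adds one factor $z-s$ to the word, and no other event changes the number of factors.
The number of emissions is thus bounded, and iterating the identity finitely many times proves the
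proposition.
\end{proof}

\section{Two integration formulas}\label{sec:formulas}

\subsection{Honeycombs in a half-plane}
For strictly decreasing $\gamma$, let $m_\gamma$ be the law of the diagonal of
$W\mathrm{diag}(\gamma)W^*$, with $W$ Haar distributed on $U_n$, multiplied by
$|V(\gamma)|/\prod_{k<n}k!$. This measure is $S_n$-invariant and supported in
$[\gamma_n,\gamma_1]^n$. The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
\begin{equation}\label{eq:HCIZ}
\int e^{\langle\lambda,s\rangle}m_\gamma(\dd s)=\frac{a_\lambda(\gamma_n,\dots,\gamma_1)}{V(\lambda)}
\qquad(\lambda\in\mathbb C^n).
\end{equation}

Consider honeycombs with horizontal rays at positive times and no vertex in $\{t<0\}$. They are the
histories which start at time $0$ from $\vec1^{\,d}\,0^{n-d}$, at positions
$\gamma_n<\dots<\gamma_1$, and end in $1^d\,\vec0^{\,n-d}$. Record their horizontal and upward rays by
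\[\xi=(\beta_1-1,\dots,\beta_d-1,\alpha_{d+1},\dots,\alpha_n),\qquad
\eta=(\alpha_1,\dots,\alpha_d,\beta_{d+1},\dots,\beta_n).\]
By Lemma~\ref{lem:coordinates} with $k=2$, the measure $\mm$ on this set is Lebesgue measure on
$(\gamma,\xi)$ times the measure on histories. Put $\mathfrak S=S_d\times S_{n-d}$ and
$\varepsilon_d=(-1)^{\binom d2+\binom{n-d}2}$.

\begin{proposition}[Half-plane formula]\label{prop:half}
For almost every $(\gamma,\xi)$ and every bounded measurable $\varphi$ antisymmetric under
$\mathfrak S$, the integral of $\varphi(\eta)$ over the histories ending in $1^d\,\vec0^{\,n-d}$
equals $\varepsilon_d\int\varphi(s-\xi)\,m_\gamma(\dd s)$.
\end{proposition}

\begin{proof}
Split $\lambda\in\mathbb C^n$, with distinct entries, into its first $d$ entries $\lambda'$ and its
last $n-d$ entries $\lambda''$. Take $\lambda^\sX=\lambda^\sZ=\lambda$, $\lambda^\sQ=\lambda'$ and
$\lambda^\sU=\lambda''$.

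The initial word is $(\sZ\sU)^{n-d}(\sZ\sX)^d\sX^{n-d}\sQ^d$. As in the proof of
Lemma~\ref{lem:relations}(5), a non-zero term has $z_i=u_i$ for $i\leq n-d$, so the last $d$ letters
$\sZ$ take the values $\lambda'$. The factors coming from the letters $\sU$ give
$V(u)\prod_{i,j}(\lambda'_j-\lambda''_i)$. The last $d$ letters $\sZ$ have mark $0$, and the signed sum
over their values of the factors coming from the letters $\sX$ is
$\det\big(\prod_{i<k}(\lambda'_j-x_i)\big)_{j,k}=V(\lambda')$. With the sign $(-1)^{d(n-d)}$ for the
exchange of $\lambda'$ and $\lambda''$ in the filling of the $\sZ$'s, we get
\[\psi(\text{initial})=V(\lambda)\,a_\lambda(\gamma_n,\dots,\gamma_1)\,
a_{\lambda'}(1-\beta_1,\dots,1-\beta_d)\,a_{\lambda''}(-\alpha_{d+1},\dots,-\alpha_n).\]

Next consider a non-zero term for a final state. The number of moving particles is the number of
$\sZ$'s minus the number of $\sQ$'s, namely $n-d$. The letters $\sZ$ of the moving particles avoid the
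values $x_1,\dots,x_d$, so there are at most $n-d$ of them. Each particle at rest has at most one
$\sZ$, and so every particle has exactly one. The first $d$ particles then contain all the $\sQ$'s.
Hence the last $n-d$ letters $\sZ$ take the values $\lambda''$, and no $\sU$ can precede them all. The
state is therefore $1^d\,\vec0^{\,n-d}$, with word $(\sZ\sQ\sX)^d(\sZ\sU\sX)^{n-d}$.

In this word $z_k$ differs from $x_1,\dots,x_{k-1}$, which forces $z_k=x_k$ for all $k$. In the same
way, the $\sQ$ or $\sU$ of the $k$-th particle has value $z_k$. The product of the factors is
$V(\lambda)^2$, so
\[\psi(\text{final})=V(\lambda)^2\,a_{\lambda'}(\alpha_d,\dots,\alpha_1)\,
a_{\lambda''}(\beta_n,\dots,\beta_{d+1}).\]
Proposition~\ref{prop:mean} and \eqref{eq:HCIZ} now give
\[\int\sum_{\sigma\in\mathfrak S}\sgn(\sigma)e^{\langle\lambda,\sigma\eta\rangle}
=\varepsilon_d\int\sum_{\sigma\in\mathfrak S}\sgn(\sigma)e^{\langle\lambda,\sigma(s-\xi)\rangle}\,
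m_\gamma(\dd s).\]
A compactly supported measure is determined by its Laplace transform. So the measures describing
$\eta$ and $s-\xi$ have the same antisymmetrization under $\mathfrak S$, up to the factor
$\varepsilon_d$.
\end{proof}

\subsection{A cancellation}
Now start at time $0$ with $n-d$ particles $0$ and $d$ particles $\vec1$, in some order, and with no
ray to come. Only strands of color $3$ can be emitted, and every history ends in
$0^{n-d}\,\vec1^{\,d}$. Let $\zeta\in\R^n$ list, from left to right, the final values of $y$ for the
particles at rest and of $y-t$ for the moving ones.

\begin{proposition}[Cancellation]\label{prop:cancel}
If the initial order is not $0^{n-d}\,\vec1^{\,d}$, then $\int_{\text{histories}}\varphi(\zeta)=0$ for
every bounded measurable $\varphi$ antisymmetric under $S_n$.
\end{proposition}

\begin{proof}
This time split $\lambda$ into its first $n-d$ entries $\lambda'$ and its last $d$ entries
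$\lambda''$, and split $\zeta=(\zeta',\zeta'')$ likewise. Take $\lambda^\sX=\lambda$ and
$\lambda^\sZ=\lambda''$. In the final word $\sX^{n-d}(\sZ\sX)^d$, the first $n-d$ letters must take the
values $\lambda'$, and each $\sZ$ must have the value of the $\sX$ following it. Thus
$\psi(\text{final})=a_{\lambda'}(\zeta')a_{\lambda''}(\zeta'')V(\lambda)/V(\lambda')$. If $y$ lists
the initial positions, Proposition~\ref{prop:mean} reads
\[V(\lambda)\int a_{\lambda'}(\zeta')a_{\lambda''}(\zeta'')
=\sum_x\sgn(x)\,e^{\langle x,y\rangle}\,V(\lambda')\,r_x(\lambda'').\]
Here $x$ runs over the orderings of $\lambda$, and $r_x$ is a polynomial with coefficients depending
only on $x$. Its degree is at most the number of pairs ``$\sX$ before $\sZ$'' in the initial word. By
hypothesis this number is less than $d(n-d)+\binom d2$, so $V(\lambda')r_x(\lambda'')$ has degree less
than $N$.

Sum the identity over all permutations of $\lambda$. The left side becomes
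$d!\,(n-d)!\,V(\lambda)\int a_\lambda(\zeta)$. On the right, for each fixed vector $x$, we obtain the
antisymmetrization of a polynomial in $n$ variables of degree less than $N$, which is zero. Hence
$\int a_\lambda(\zeta)=0$ for all $\lambda$, and we conclude by uniqueness of Laplace transforms.
\end{proof}

\section{Honeycombs in the triangle}\label{sec:triangle}

\subsection{Reduction to the half-plane}
Let $\varphi_1,\varphi_2,\varphi_3$ be bounded measurable functions on $\R^n$, antisymmetric under
$S_n$ and vanishing outside $(0,1)^n$. Put
$\Phi=\varphi_1(\alpha)\varphi_2(\beta)\varphi_3(\gamma)$ and
$\omega_d=(1,\dots,1,0,\dots,0)$, with $d$ ones.

\begin{proposition}[Triangle formula]\label{prop:triangle}
With $*$ denoting convolution on $\R^n$,
\[\int\Phi\,\dd\nu_d=\frac{\varepsilon_d}{d!\,(n-d)!}\int_{\Hreg}\varphi_3(\gamma)
\int(\varphi_1*\varphi_2)(s+\omega_d)\,m_\gamma(\dd s)\ \dd\gamma_1\cdots\dd\gamma_n.\]
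\end{proposition}

\begin{proof}
Let $\Omega$ be the set of honeycombs with $\alpha,\beta,\gamma\in(0,1)^n$, and let
$B_k\subset\Omega$ consist of those with a vertex in $\{p_k<0\}$.

\emph{Outside the triangle.} In a honeycomb of $\Omega$, the horizontal rays lie at positive times,
and at very negative times the particles are $0$ and $\vec1$. These particles cannot cross. By
\eqref{eq:table}, a bounded horizontal strand between them has color $3$ and produces the same two
kinds of particles. Hence $\{t<0\}$ contains only particles $0$ and $\vec1$ and horizontal strands
of color $3$. By rotation, $\{p_k<0\}$ contains no crossing, and each of its vertices has its strand
of type $k$ colored $3$. In particular no vertex lies in two of these half-planes. Up to a null set,
the honeycombs defining $\nu_d$ are those of $\Omega\setminus(B_0\cup B_1\cup B_2)$.

\emph{Removing two walls.} The set $\Omega\setminus B_2$ has finite measure by
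Proposition~\ref{prop:mean}. We claim that $\Phi$ has integral zero on $B_1\setminus B_2$ and on
$B_0\setminus(B_1\cup B_2)$. After a rotation, each of these sets has the form
$E=B_2\setminus\bigcup_{j\in I}B_j$ with $I\subset\{0,1\}$, and $\Phi$ keeps its form.

Cut a honeycomb of $E$ along $t=0$. In Lemma~\ref{lem:coordinates}, choose on each path the strand
which meets the cut. This shows that, given the upper part, the lower part carries Lebesgue measure
on the heights of its horizontal strands. The half-turn identifies the possible lower parts with
the histories of Proposition~\ref{prop:cancel}, with $\zeta=-\gamma$. Their initial state is not
final, since our honeycomb has a vertex below the cut. Changing the lower part does not change
$\alpha$ or $\beta$. As long as $\varphi_3(\gamma)\neq0$, the new honeycomb is in $\Omega$; its vertices
in $\{p_0<0\}$ or $\{p_1<0\}$ then belong to the upper part, so it is still in $E$. The integral of
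$\Phi\mathbf 1_E$ over the lower part is therefore a multiple of $\int\varphi_3(-\zeta)$, which is
zero. This proves the claim, and
\[\int\Phi\,\dd\nu_d=\int_{\Omega\setminus B_2}\Phi\,\dd\mm.\]

\emph{The remaining integral.} As a function of $(\xi,\eta)$, the product
$\varphi_1(\alpha)\varphi_2(\beta)$ is antisymmetric under $\mathfrak S$ in each argument. For fixed
$(\gamma,\xi)$, Proposition~\ref{prop:half} replaces $\eta$ by $s-\xi$, that is, it imposes
$\alpha+\beta=s+\omega_d$. Since $m_\gamma$ is symmetric, the resulting function of $\xi$ is
$\mathfrak S$-invariant. It vanishes unless all arrival times are positive. We may thus integrate
$\xi$ over all of $\R^n$ and divide by $d!\,(n-d)!$. For fixed $s$, the change of variables
$\xi\mapsto\alpha$ preserves Lebesgue measure, and it turns the integral into
$(\varphi_1*\varphi_2)(s+\omega_d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
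Apply Proposition~\ref{prop:triangle} to the restrictions of $D_\kappa$, $D_{\kappa'}$ and
$\overline{D_{\kappa''}}$ to $(0,1)^n$. Both $m_\gamma$ and $\varphi_1*\varphi_2$ are symmetric, and
$\omega_d$ has $n!/(d!\,(n-d)!)$ rearrangements. Hence
\[\sum_{d=0}^n\varepsilon_d\int\Phi\,\dd\nu_d=\frac1{n!}\int_{\Hreg}\overline{D_{\kappa''}(\gamma)}
\int\sum_{\omega\in\{0,1\}^n}(\varphi_1*\varphi_2)(s+\omega)\,m_\gamma(\dd s)\
\dd\gamma_1\cdots\dd\gamma_n.\]
For $s\in[0,1]^n$ and almost every $\alpha\in(0,1)^n$, exactly one $\omega\in\{0,1\}^n$ puts
$s+\omega-\alpha$ in $(0,1)^n$. As $D_{\kappa'}$ is periodic,
\[\sum_{\omega\in\{0,1\}^n}(\varphi_1*\varphi_2)(s+\omega)
=\int_{(0,1)^n}D_\kappa(\alpha)D_{\kappa'}(s-\alpha)\,\dd\alpha
=\mathbf 1_{\kappa=\kappa'}\sum_{\sigma\in S_n}e^{2i\pi\langle\sigma\kappa,s\rangle}.\]
By \eqref{eq:HCIZ}, the last sum has integral $n!\,(-1)^ND_\kappa(\gamma)/V(2i\pi\kappa)$ against
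$m_\gamma$. Orthonormality in $\gamma$ then shows that $(-1)^N\sum_d\varepsilon_d\nu_d$ satisfies
\eqref{eq:coefficients}. By Proposition~\ref{prop:characters}, this measure is
$J\,\dd\alpha\,\dd\beta\,\dd\gamma$.

The $\nu_d$ are positive and are carried by the disjoint sets $\Sigma_d$. So $\nu_d$ has density
$|J|$ on $\Sigma_d\cap\Hreg^3$ for $0\leq d\leq n$, and $J=0$ for the other values of $d$. By
Lemma~\ref{lem:volumes},
\begin{equation}\label{eq:final}
|J(\alpha,\beta,\gamma)|=\sum_{g\ \mathrm{regular}}\Vol_g(P^g_{\alpha,\beta,\gamma})
\end{equation}
almost everywhere on $\Sigma_d\cap\Hreg^3$.

It remains to pass to every triple. The non-empty sections of a polytope by parallel affine subspaces
vary continuously in Hausdorff distance \cite{WW}. Hence $\Vol_g(P^g_{\alpha,\beta,\gamma})$ is
continuous on the closed set $K_g$, and it vanishes outside. Since $J$ is continuous,
\eqref{eq:final} holds at every regular triple with positive entries which is not a tie. For an
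arbitrary regular triple, it therefore holds at $(\alpha,\beta,\gamma)+\varepsilon\delta$ for all small
$\varepsilon>0$, where the non-empty polytopes are those indexed by $G(\alpha,\beta,\gamma)$. Letting
$\varepsilon\to0$ gives
\[|J(\alpha,\beta,\gamma)|=\sum_{g\in G(\alpha,\beta,\gamma)}\Vol_g(P^g_{\alpha,\beta,\gamma}).\]
Substituting this in \eqref{eq:density} and dividing by $n!\,(2\pi)^{n-1}$ proves the theorem.
\qed

\begin{thebibliography}{99}

\bibitem{AW} S.~Agnihotri and C.~Woodward, \emph{Eigenvalues of products of unitary matrices and
quantum Schubert calculus}, Math. Res. Lett. 5 (1998).

\bibitem{Be} P.~Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio
Math. 129 (2001).

\bibitem{BKPT} A.~S. Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, \emph{The puzzle conjecture for the
cohomology of two-step flag manifolds}, J. Algebraic Combin. 44 (2016).

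\bibitem{BKT} A.~S. Buch, A.~Kresch and H.~Tamvakis, \emph{Gromov--Witten invariants on
Grassmannians}, J. Amer. Math. Soc. 16 (2003).

\bibitem{CZ} R.~Coquereaux and J.-B. Zuber, \emph{From orbital measures to Littlewood--Richardson
coefficients and hive polytopes}, Ann. Inst. Henri Poincar\'e D 5 (2018).

\bibitem{DW} A.~H. Dooley and N.~J. Wildberger, \emph{Harmonic analysis and the global exponential
map for compact Lie groups}, Funct. Anal. Appl. 27 (1993).

\bibitem{FGLT} Q.~Fran\c cois, D.~Garc\'ia-Zelada, T.~L\'evy and P.~Tarrago, \emph{A positive formula
for volumes of moduli spaces of flat unitary connections on compact surfaces}, arXiv:2603.20517
(2026).

\bibitem{FT} Q.~Fran\c cois and P.~Tarrago, \emph{Positive formula for the product of conjugacy
classes on the unitary group}, arXiv:2405.06723 (2024).

\bibitem{GP} O.~Gleizer and A.~Postnikov, \emph{Littlewood--Richardson coefficients via Yang--Baxter
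equation}, Int. Math. Res. Not. (2000).

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J.
Math. 79 (1957).

\bibitem{IZ} C.~Itzykson and J.-B. Zuber, \emph{The planar approximation II}, J. Math. Phys. 21
(1980).

\bibitem{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959).

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I},
J. Amer. Math. Soc. 12 (1999).

\bibitem{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I: invariant
trilinear forms}, arXiv:1706.10019 (2017).

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies
in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem{MW} E.~Meinrenken and C.~Woodward, \emph{Moduli spaces of flat connections on 2-manifolds,
cobordism, and Witten's volume formulas}, in Advances in geometry, Progr. Math. 172, 1999.

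\bibitem{MPW} A.~Moitra, A.~Postnikov and D.~Woodruff, \emph{Honeycombs and sums of Hermitian
matrices, revisited}, arXiv:2607.06710 (2026).

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Combinatorial formulae for nested Bethe vectors},
SIGMA 9 (2013).

\bibitem{WW} D.~W. Walkup and R.~J.-B. Wets, \emph{A Lipschitzian characterization of convex
polyhedra}, Proc. Amer. Math. Soc. 23 (1969).

\bibitem{Wi} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. 141
(1991).

\bibitem{ZJ} P.~Zinn-Justin, \emph{Littlewood--Richardson coefficients and integrable tilings},
Electron. J. Combin. 16 (2009).

\end{thebibliography}

\end{document}
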